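# Asymptotic dimension and the Higson corona of aspherical manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dranishnikov proved that $\operatorname{asdim}X=\dim\nu X$ for every proper metric space of finite asymptotic dimension. We show that the finiteness assumption cannot be dropped even for universal covers of closed aspherical manifolds. For all integers $k\ge n\ge4$ there is a closed aspherical $n$-manifold $M$ with $\dim\nu\widetilde M=k$ and $\operatorname{asdim}\widetilde M=\infty$. We also show that the assumption can be weakened to straight finite decomposition complexity.

**Table of contents**

§1 Introduction
§2 Higson corona and colorings
§3 Decomposable spaces
§4 Amalgamated products
§5 Grids of expanders
§6 Small cancellation groups
§7 Geometrically finite groups
§8 Aspherical manifolds
§9 Open problems

## §1 Introduction

A proper metric space $X$ has two natural large scale dimensions. One is Gromov's asymptotic dimension. The other is the covering dimension of the Higson corona $\nu X$, which Dranishnikov identified with the dimension defined by extension of maps to Euclidean spaces [Dr1, Theorem 7.6]. One always has $\dim\nu X\le\operatorname{asdim}X$ [D-K-U], and equality holds if $\operatorname{asdim}X<\infty$ [Dr1, Theorem 7.2]. Problem 1 of [Dr1] asks whether this assumption is needed.

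The question came from the study of geometrically finite groups, that is, groups $\Gamma$ with a finite complex $B\Gamma$. Such a group satisfies the Novikov conjecture if its asymptotic dimension is finite [Yu]. Equality of the two dimensions would allow one to check this on the compact space $\nu\Gamma$, an approach proposed in [Dr2]. Sapir [Sa] constructed closed aspherical manifolds whose groups have infinite asymptotic dimension, but gave no bound on the dimension of their coronas. Recently Fukano [Fu] answered Problem 1 for general spaces by finding a sequence of expanders with a one-dimensional corona.

We settle the question in its original setting and prescribe the dimension of the corona.

*For all integers $k\ge n\ge4$ there is a closed aspherical $n$-manifold $M$ with $\dim\nu\widetilde M=k$ and $\operatorname{asdim}\widetilde M=\infty$* (Theorem 8.2). *For every $k\ge3$ there is a group $\Gamma$ with a finite $2$-dimensional $B\Gamma$ such that $\dim\nu\Gamma=k$ and $\operatorname{asdim}\Gamma=\infty$* (Theorem 7.2).

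There are no such manifolds with $n\le3$. An example with $k<n$ would refute Gromov's conjecture that these universal covers are rationally hypereuclidean.

In the positive direction we weaken the hypothesis of Dranishnikov's theorem.

*The equality $\operatorname{asdim}X=\dim\nu X$ holds for all unbounded proper spaces of straight finite decomposition complexity, in particular for those with asymptotic property C* (Theorem 3.1).

In §2 we express $\dim\nu X$ in terms of colorings. This is a variant of the characterizations in [Br-Dy] and [Dy-M].

In §3 we prove the positive result.

In §4 we carry the amalgamation theorem of [Dr3] over to the dimension of the corona.

In §5 we construct graphs of logarithmic girth with a corona of prescribed dimension. The use of expanders with sparse small subgraphs is due to Fukano.

In §6 we place these graphs in a group by means of Osajda's labelling [Os] and show that the dimension does not grow.

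In §7 we embed this group in a geometrically finite one. We replace Sapir's embedding by a construction to which §4 applies.

In §8 we pass to manifolds by Davis' reflection trick, and in §9 we list some questions.

## §2 Higson corona and colorings

We write $N_r(A)$ for the union of the closed $r$-balls centered in $A$. A family of sets is *$R$-disjoint* if points of different members are more than $R$ apart. An *$R$-chain* is a finite sequence of points with consecutive distances at most $R$. The *$R$-components* of a coloring are the classes of points joined by monochromatic $R$-chains. Thus $\operatorname{asdim}X\le n$ means that for every $R$ some $(n+1)$-coloring has uniformly bounded $R$-components.

DEFINITION. A coloring is *$(R,L)$-adapted* to sets $A_1,\dots,A_m$ if, for each $i$, every $R$-component meeting $A_i$ lies in $N_L(A_i)$. We write $X\in H_n(R,m,L)$ if any $m$ subsets of $X$ admit an $(R,L)$-adapted coloring of $X$ by $0,\dots,n$. For a family $\mathcal X$ of spaces, $h(\mathcal X)\le n$ means that for all $R,m$ there is $L$ such that every member of $\mathcal X$ is in $H_n(R,m,L)$. A single space is regarded as a one-member family.

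The property $H_n(R,m,L)$ passes to subspaces and to $R$-disjoint unions, and $h\le\operatorname{asdim}$. Pulling back colorings shows that $h$ is monotone under coarse embeddings, taken with common control functions in the case of families. In particular, passing to $r$-neighborhoods for a fixed $r$ does not change $h$. Also $h$ is well defined for countable groups and is monotone on subgroups.

**Lemma 2.1.** *If $Y\in H_n(R,m(n+2),L)$ and $Z\in H_n(L+2R,m,L')$, then $Y\cup Z\in H_n(R,m,L'+2L+2R)$.*

*Proof.* We may assume that $Y\cap Z=\emptyset$. Given $A_1,\dots,A_m$, take a coloring of $Z$ that is $(L+2R,L')$-adapted to the sets $Z\cap N_{L+R}(A_i)$. Let $B_{ji}$ be the union of its $(L+2R)$-components of color $j$ that meet $N_{L+R}(A_i)$. Then $B_{ji}\subset N_{L'+L+R}(A_i)$. Take a coloring of $Y$ that is $(R,L)$-adapted to the sets $Y\cap A_i$ and $Y\cap N_R(B_{ji})$.

Consider an $R$-chain of color $j$ starting in $A_i$. It stays in $N_L(A_i)$ until it enters $Z$, so its first point in $Z$ belongs to $B_{ji}$. After a point of $B_{ji}$ it stays in $N_{L+R}(B_{ji})$ as long as it is in $Y$. Its next point in $Z$ is within $L+2R$ of $B_{ji}$, and hence belongs to $B_{ji}$. So the whole chain lies in $N_{L'+2L+2R}(A_i)$. ∎

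We use two facts from [D-K-U]. The corona of a closed subset is its trace in $\nu X$. Two sets have disjoint traces if their $R$-neighborhoods have bounded intersection for every $R$.

**Theorem 2.2.** *For every unbounded proper metric space, $h(X)=\dim\nu X$.*

*Proof.* Let $h(X)\le n$. Using alternate annuli of growing width, write $X$ as a union of two closed sets of the form $Y=\bigcup P_s$, where $P_s$ is bounded and $d(P_s,Y\setminus P_s)\to\infty$. By the sum theorem it suffices to show that $\dim\nu Y\le n$.

Let $V_1,\dots,V_m$ be an open cover of $\nu Y$. Extend a subordinate partition of unity to a map $f:\bar Y\to\Delta^{m-1}$ of the Higson compactification, and put $A_i=Y\cap\{f_i\ge1/m\}$. Since $f$ is slowly oscillating, we can choose $R_s\to\infty$ so slowly that, for large $s$, an adapted coloring of $P_s$ has the following property: each $R_s$-component can be assigned an index $i$ with $f_i\ge 1/(2m)$ on it. Let $B_{ji}$ be the union over $s$ of the components with color $j$ and index $i$. For fixed $j$ the traces of the $B_{ji}$ are disjoint. All these traces form a closed refinement of $\{V_i\}$ of order at most $n+1$.

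Now let $\dim\nu X\le n$, and suppose that $X\notin H_n(R,m,L)$ for all $L$. By Lemma 2.1, the complement of a bounded set is never in $H_n(R,m(n+2),L)$. By compactness of the space of colorings, for every $s$ there are sets $A_i^s$, $i\le m(n+2)$, and an arbitrarily distant finite set $P_s$ such that every $(n+1)$-coloring of $P_s$ has a monochromatic $R$-chain from some $A^s_i$ to the complement of $N_s(A_i^s)$.

Choose each $P_s$ at distance more than $s$ from the earlier ones, and let $Y=\bigcup P_s$. The functions $g_i$, equal to $\min\{1,d(\cdot,A_i^s)/s\}$ on $P_s$, extend to $\bar Y$. By Ostrand's theorem, $\nu Y$ is covered by $n+1$ finite families of disjoint closed sets on which all $g_i$ oscillate by less than $1/2$. Enlarge these to open sets of $\bar Y$, keeping the bound and keeping closures disjoint within each family.

For large $s$ these families cover $P_s$ and are $R$-disjoint on it. In the resulting coloring no $g_i$ passes from $0$ to $1$ along a monochromatic $R$-chain. This contradicts the choice of $P_s$. ∎

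## §3 Decomposable spaces

DEFINITION [D-Z]. A space $X$ has *straight finite decomposition complexity* (sFDC) if for every sequence $R_1<R_2<\cdots$ there are families $\mathcal X_0=\{X\},\mathcal X_1,\dots,\mathcal X_p$ with the following properties. The family $\mathcal X_p$ is uniformly bounded. Every member of $\mathcal X_{i-1}$ is the union of two sets, each an $R_i$-disjoint union of members of $\mathcal X_i$.

**Theorem 3.1.** *If an unbounded proper metric space $X$ has sFDC, then $\operatorname{asdim}X=\dim\nu X$.*

*Proof.* We may assume that $h(X)=n<\infty$. Given $R_0$, choose successively $L_i>0$ with $X\in H_n(R_{i-1},2n+2,L_i)$, and put $R_i=R_{i-1}+2L_i$. Take the corresponding families $\mathcal X_i$. We show by downward induction that the members of $\mathcal X_i$ have $(n+1)$-colorings whose $R_i$-components have diameter at most some $D_i$. This is clear for $i=p$.

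If it holds for $i$, then every $Y\in\mathcal X_{i-1}$ is a union of sets $A_1,\dots,A_{2n+2}$, in each of which all $R_i$-chains have diameter at most $D_i$. Take a coloring of $Y$ that is $(R_{i-1},L_i)$-adapted to them. A monochromatic $R_{i-1}$-chain lies in some $N_{L_i}(A_j)$, so it is within $L_i$ of an $R_i$-chain in $A_j$. Its diameter is therefore at most $D_i+2L_i$.

The case $i=0$ gives $\operatorname{asdim}X\le n$. ∎

Asymptotic property C and finite decomposition complexity both imply sFDC [D-Z]. Countable linear groups and countable elementary amenable groups have finite decomposition complexity [G-T-Y].

**Corollary 3.2.** *The equality $\operatorname{asdim}X=\dim\nu X$ holds for unbounded proper spaces with asymptotic property C, and for countably infinite groups that are linear or elementary amenable.*

## §4 Amalgamated products

We follow the plan of [Dr3]. The new point is that the components of our colorings need not be bounded, so they have to be kept from crossing the partitions.

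**Lemma 4.1.** *Let $n\ge1$. Suppose that for every $r$ the space $X$ has a partition $\{W_\alpha\}$ such that*

1. *$h(\{W_\alpha\})\le n$;*
2. *every $r$-ball meets at most two of the $W_\alpha$;*
3. *the family of sets $N_r(W_\alpha)\cap N_r(W_\beta)$, $\alpha\ne\beta$, has $h\le n-1$.*

*Then $h(X)\le n$.*

*Proof.* Let $R,m$ be given. Take $r=(n+2)R$ and order the indices. For $\alpha<\beta$ call $C_{\alpha\beta}=W_\beta\cap N_{(n+1)R}(W_\alpha)$ a *collar*. Call the part of $W_\alpha$ outside the collars its *core*. The cores are $R$-disjoint. By (2) so are the collars, and $N_R(C_{\alpha\beta})\subset W_\alpha\cup W_\beta$.

The *layer* of $x\in C_{\alpha\beta}$ is the least integer $s\ge0$ with $x\in N_{(s+1)R}(W_\alpha)$. Layers of $R$-close points differ by at most one. Only layer $0$ comes within $R$ of $W_\alpha$, and only layer $n$ comes within $R$ of the core of $W_\beta$.

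Choose $L$ so that the collars are in $H_{n-1}(R,m(2n+3),L)$. Given $A_1,\dots,A_m$, color each core as $Z$ was colored in Lemma 2.1, obtaining sets $B^\alpha_{ji}$. Divide $C_{\alpha\beta}$ into classes $1,\dots,n$ by a coloring $(R,L)$-adapted to its intersections with $A_i$, $N_R(B_{ji}^\alpha)$ and $N_R(B_{ji}^\beta)$. Give a point of class $c$ and layer $s$ the color $c$ if $c>s$, and the color $c-1$ otherwise.

The color $j$ does not occur in layer $j$. Hence a monochromatic $R$-chain in a collar lies in one class and cannot come within $R$ of both adjacent cores. So a monochromatic $R$-chain in $X$ visits at most one core, and the last paragraph of the proof of Lemma 2.1 applies to it. ∎

**Theorem 4.2.** *If $A$ and $B$ are finitely generated and $C$ is any common subgroup, then*
$$h(A*_CB)\le\max\{h(A),\,h(B),\,h(C)+1\}.$$

*Proof.* Denote the right side by $n$. Give $\Gamma=A*_CB$ the word metric defined by generators of $A$ and $B$. We regard vertices and edges of the Bass–Serre tree as cosets in $\Gamma$, and root the tree at $A$.

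The *level* of an edge, and of its elements, is the distance from the root to its far end. The level is a $1$-Lipschitz function on $\Gamma$. Let $\Gamma_e$ be the union of an edge $e$ and all edges beyond it. Every path leaving $\Gamma_e$ meets $e$.

Let $K_p$ be the set of elements of level at most $p$. We claim that $h(K_p)\le n$. We have $K_1=A$, and $K_{p+1}$ is obtained from $K_p$ by adding the far vertices $V_e$ of the edges $e$ of level $p$. The sets $V_e\setminus N_R(K_p)$ are $R$-disjoint translates of subsets of $A$ or $B$. So the claim follows by induction from Lemma 2.1 with $Z=N_R(K_p)$. By translation, every family of sets with uniformly bounded images in the tree has $h\le n$.

Let $r$ be a positive integer. For edges $e$ of level divisible by $4r+1$ put $U_e=\Gamma_e\setminus N_{2r}(e)$. Partition $\Gamma$ into classes of points lying in the same sets $U_e$. If $e$ is the farthest edge with $x\in U_e$, then the level of $x$ exceeds that of $e$ by at most $6r+1$. If there is no such edge, the level of $x$ is at most $6r+1$. This gives condition (1) of Lemma 4.1.

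Suppose that an $r$-ball meets both $U_e$ and its complement. A path of length at most $2r$ starting in $U_e$ cannot reach $e$. Hence the ball lies in $\Gamma_e$, and therefore in $N_{4r}(e)$. Comparison of levels shows that this happens for at most one $e$, which gives (2). If the ball meets two classes $W,W'$, then $U_e$ is the only one of our sets that separates them. So $N_r(W)\cap N_r(W')\subset N_{4r}(e)$. Since $e$ is a coset of $C$, this gives (3). ∎

## §5 Grids of expanders

Fix $k\ge1$ and put $d=k+5$, $K=2d+6$. Logarithms are to base $2$. Permutations $\sigma_1,\dots,\sigma_d$ of $V=\{1,\dots,n\}$ define a multigraph $\Sigma$ with edges $\{v,\sigma_iv\}$.

**Lemma 5.1.** *For all large $n$ the permutations can be chosen so that*

1. *every set of $s$ vertices, $0<s<n$, spans at most $s+Ks/\log(n/s)$ edges;*
2. *every set of $s\le n/2$ vertices is joined to its complement by at least $3s/2$ edges coming from $\sigma_{k+1},\dots,\sigma_d$;*
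3. *each $\sigma_i$ fixes at most $n/2$ points.*

*Proof.* Choose them independently at random. We show that each property has probability tending to one. For (3), the expected number of fixed points is one. The last five permutations give a $10$-regular graph whose second eigenvalue is at most $7$ with probability tending to one [Fr]. This implies (2).

Let $e$ be the least integer exceeding the bound in (1). The expected number of $s$-element sets spanning at least $e$ edges is at most
$$\binom ns2^{ds}(s/n)^e\le(3\cdot2^d)^s(s/n)^{e-s}\le(3/8)^s(s/n)^{1/2}.$$
Here we used that $e-s$ is at least $1$ and at least $Ks/\log(n/s)$. The sum over $s$ tends to zero. ∎

For large $n$, property (1) implies that a set of $s\le(\log n)/(3K)$ vertices spans at most $s$ edges. So the cycles of length at most $(\log n)/(6K)$ are pairwise disjoint. Delete one edge from each of them. Each vertex loses at most one edge. Hence (2) survives with $s/2$ in place of $3s/2$, and each $\sigma_i$ keeps at least $n/4$ edges.

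Let $\ell=\lfloor\log n\rfloor$ and give the grid $\{1,\dots,\ell\}^k$ the sup metric. Define a graph $\Theta(n)$ on $V\times\{1,\dots,\ell\}^k$ as follows. For each remaining edge $\{v,\sigma_iv\}$, join $(v,a)$ to $(\sigma_iv,a+e_i)$ if $i\le k$ and $a_i<\ell$, and to $(\sigma_iv,a)$ if $i>k$. The projection to $\Sigma$ is locally injective. So $\Theta(n)$ has degrees at most $2d$ and girth greater than $(\log n)/(6K)$.

The sets $V\times\{a\}$ are called *fibers*. Within a fiber, passing to the $1$-neighborhood enlarges a set of density at most $1/2$ by a factor of at least $1.05$. For a larger set it shrinks the complement by that factor. A set of density at least $7/8$ in a fiber has neighbors of density at least $1/8$ in the next fiber in each coordinate direction. Consequently
$$\operatorname{diam}\Theta(n)\le A\cdot\operatorname{girth}\Theta(n)$$
for a constant $A$, and the following holds.

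(E) *For all $\delta>0$ and $\rho$ there is $L$, independent of $n$, such that if a set has density at least $\delta$ in the fiber over $a$, then its $L$-neighborhood has density greater than $1-\delta$ in every fiber over $N_\rho(a)$.*

Call a set *$\delta$-thin* if its density in every fiber is at most $\delta$. Its $r$-neighborhood is then $c\delta$-thin, with $c$ depending only on $r$ and $k$. The next lemma should be compared with [Fu, Lemma 3.7].

**Lemma 5.2.** *For every positive integer $R$ there is $\delta>0$ such that, for large $n$, every $\delta$-thin subset of $\Theta(n)$ has a $2$-coloring with $R$-components of diameter at most $24R$.*

*Proof.* We first count the edges spanned by a $\delta$-thin set $E$. Cut the grid into cubes of side $\rho$. By averaging over shifts, we may assume that at most $d|E|/\rho$ of the edges join different cubes.

For one cube let $V_t$ be the set of $v\in V$ covered by at least $t$ points of $E$ over this cube. Then $|V_t|\le\delta\rho^kn$. The number of edges over the cube is at most the sum over $t$ of the numbers of edges of $\Sigma$ spanned by $V_t$. So if $\delta\rho^k<1$, the set $E$ spans at most
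$$\Bigl(1+\frac d\rho+\frac K{\log(1/(\delta\rho^k))}\Bigr)|E|$$
edges.

Put $M=6R$, and let $H$ be the graph spanned by $N_R(E)$. If $\delta$ is small enough, every subgraph of $H$ with $v$ vertices has at most $v+v/(9M+3)$ edges. Suppose such a subgraph is connected, has all degrees at least two, and is not a cycle. Then its branch vertices divide it into at most $v/(3M+1)$ arcs, so one arc has at least $3M$ inner vertices. For large $n$ all cycles are longer than $3M$. Thus $H$ can be built by successively adding an isolated vertex, a pendant vertex, or a path $v_1,\dots,v_{3M}$ whose ends are joined to old vertices $u,w$.

Along the way we build a rooted spanning forest and a function $\varphi$ to $\mathbb Z/M$ that increases by one from parent to child. An isolated vertex is a root. A pendant vertex is a child of its neighbor. For a path, let $v_1,\dots,v_a$ descend from $u$ and let $v_{3M},\dots,v_{a+1}$ descend from $w$. Here we choose $a\in[M,2M]$ so that $\varphi(v_a)$ and $\varphi(v_{a+1})$ differ by at most one. Call the edge $v_av_{a+1}$ *special*.

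Delete the vertices with any one value of $\varphi$. The forest falls into trees of height at most $M-2$. A tree containing $v_a$ has its root among $v_1,\dots,v_a$, and similarly for $v_{a+1}$. So each tree contains at most one end of a special edge. The components of the remaining part of $H$ therefore have diameter at most $4M=24R$.

Color $E$ according to whether $\varphi$ lies in $[0,3R)$ or in $[3R,6R)$. A monochromatic $R$-chain can be filled in to a path in $H$ on which $\varphi$ omits a value. ∎

**Theorem 5.3.** *Every infinite family of the graphs $\Theta(n)$ has $h=k$. A space containing such a family isometrically has infinite asymptotic dimension.*

*Proof.* For the upper bound we may ignore finitely many $n$. Let $R$ and $A_1,\dots,A_m$ be given, and put $D=24R$. Take a $(k+1)$-coloring of $\mathbb Z^k$ whose $(D+2R)$-components have diameter at most some $\rho_0$, and pull it back to $\Theta(n)$.

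Put $\rho=\rho_0+2(D+R)$. For a small $\delta$ take $L$ from (E). Say that a fiber is *$i$-dense* if $A_i$ has density at least $\delta$ in it. Let $E$ be the union, over all $i$, of

- the parts of $A_i$ in the fibers that are not $i$-dense;
- the complements of $N_L(A_i)$ in the fibers within grid distance $\rho$ of an $i$-dense fiber.

The set $E$ is $2m\delta$-thin. So for $\delta$ depending only on $R,m$ we can recolor $E'=N_{D+R}(E)$ with two of the colors by Lemma 5.2.

A monochromatic $R$-chain starting in $E$ now cannot leave $E'$, so it has diameter at most $D$. The points outside $E'$ of any monochromatic $R$-chain form a $(D+2R)$-chain of the old coloring. Hence every $R$-component projects to a set of diameter at most $\rho$ in the grid. If a component meets $A_i$ and misses $E$, then it meets an $i$-dense fiber and so lies in $N_L(A_i)$. Thus the coloring is $(R,\max\{L,D\})$-adapted, and $h\le k$.

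Now fix a number $p$ of colors. By (E) there is $R$ such that any two sets of density at least $1/(3p)$, in fibers at grid distance at most one, contain $R$-close points. For every $p$-coloring and every fiber, some $R$-component has density at least $1/(3p)$ in that fiber. Otherwise the most frequent color in the fiber would split into two $R$-disjoint sets of density at least $1/(3p)$. Since the degrees are bounded, the diameters of these large components tend to infinity with $n$. This proves the second assertion.

Finally let $p=k$. Give each grid point the color of a large component in its fiber. Neighboring points of the same color correspond to the same component. By the $k$-dimensional Hex theorem [Ga], some monochromatic $1$-chain joins two opposite faces of the grid. So the coloring is not $(R,L)$-adapted to the sets $\{a_i=1\}$, $i\le k$, when $L<\ell-1$. Hence $h\ge k$. ∎

## §6 Small cancellation groups

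Fix $k\ge3$ and $\lambda=1/100$. The conditions of Lemma 5.1 are decidable. So there is a recursive sequence $\Theta_1,\Theta_2,\dots$ of graphs from §5 whose girths satisfy $g_1\ge200$ and $g_{l+1}\ge(l+1)g_l$.

The degrees and the ratios of diameter to girth are bounded. By [Os, Theorem 2.7 and Remark 2.8], the oriented edges have a recursive reduced labelling by a finite alphabet with the following property: the label of a reduced path of length at least $\lambda g_l$ in $\Theta_l$ occurs on no other path in any of the graphs.

We refine this labelling. Choose a root and a spanning tree of geodesics in $\Theta_l$. Divide the tree into layers of depth $\lfloor g_l/4\rfloor$, and give their edges the *types* $1,\dots,q$, where $q=\lceil5A\rceil$. Divide the other edges into $4d$ matchings, with types $q+1,\dots,q+4d$. The edges of one type form a forest whose components have diameter at most $g_l/2$. Include the type in each label, and call the resulting alphabet $S$.

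Each edge outside the trees defines a loop based at the root. The labels of these loops form a recursive sequence $r_0,r_1,\dots$. Put $p=2q+4d$, and let $S_1,\dots,S_p$ be the sets of letters of types $1,\dots,q+4d,q,\dots,1$, in this order. Then
$$r_i=u_{i1}\cdots u_{ip},\qquad u_{ij}\text{ a possibly empty word in }S_j^{\pm1}.\tag{1}$$

Let $G=\langle S\mid r_0,r_1,\dots\rangle$. By a *relator* $\Lambda$ we mean the image of a label-preserving map from some $\Theta_l$ to the Cayley graph of $G$, and we put $g(\Lambda)=g_l$. We use three standard facts of graphical small cancellation theory [Ol], [Gru], [G-S].

- These maps are isometric embeddings.
- The presentation complex of $G$ is aspherical.
- Every simple closed path bounds a disc diagram in which each face is bounded by a simple closed path in a relator $\Lambda$, and the interior arcs of that face are shorter than $\lambda g(\Lambda)$.

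A label-preserving map is determined by the image of one vertex. This gives the following overlap rule.

(O) *If a geodesic segment of length at least $\lambda\min\{g(\Lambda),g(\Lambda')\}$ lies in $\Lambda\cap\Lambda'$, then $\Lambda=\Lambda'$.*

In a diagram with at least two faces, let $e$ and $i$ denote the numbers of exterior and interior arcs of a face. Then $i\ge e$, and Euler's formula gives
$$\sum_{\text{faces}}(6-2e-i)\ge6.\tag{2}$$

**Lemma 6.1.** *Each $S_j$ freely generates a free subgroup of $G$.*

*Proof.* A shortest nontrivial relation in $S_j$ labels a simple closed path. Its diagram either has one face or, by (2), has a face with $e=1$ and $i\le3$. So some $\Theta_l$ contains a reduced path longer than $g_l/2$ whose edges all have one type. This is impossible. ∎

To estimate $h(G)$ we use a tree of geodesics, as Sledd [Sl] does for classical small cancellation groups. Fix a spanning tree of geodesics from $1$ in the Cayley graph. Let $\gamma_x$ be its path to $x$, parametrized by arc length. The next lemma is a form of Strebel's description of geodesic triangles [St].

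**Lemma 6.2.** *Let $|x|=|y|=n$ and $d(x,y)\le\rho$. Suppose that $\gamma=\gamma_x$ and $\gamma'=\gamma_y$ separate at time $b\le n-50\rho$. Then there are relators $\Lambda_1,\dots,\Lambda_s$ and times*
$$b=a_0<\dots<a_s,\qquad b=a_0'<\dots<a_s',\qquad a_s,a_s'>n-50\rho,$$
*such that $\gamma[a_{i-1},a_i]$ and $\gamma'[a'_{i-1},a'_i]$ lie in $\Lambda_i$ and have length at least $g(\Lambda_i)/3$, and*
$$|a_i-a_i'|\le\lambda\min\{g(\Lambda_i),g(\Lambda_{i+1})\}\qquad(0<i<s).$$

*Proof.* Among all paths $\beta$ from a vertex $\gamma(c)$ to a vertex $\gamma'(c')$, choose one minimizing $2|\beta|-c-c'$. Comparison with a geodesic from $x$ to $y$ gives $|\beta|\le\rho$ and $c,c'\ge n-2\rho$. By minimality, $\beta$ is a geodesic meeting $\gamma$ and $\gamma'$ only at its ends. Fill the simple triangle formed by $\gamma[b,c]$, $\beta$ and $\gamma'[b,c']$ with a diagram.

Suppose there are at least two faces. Call a face with $e=1$ and $i\le4$ a *shell*. If its perimeter is $P$, its interior arcs have total length $w<4\lambda P$. So its exterior arc is not geodesic and passes through a corner of the triangle.

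Suppose the only such corner is an end of $\beta$. The arc then has length at most $P/2$ on $\gamma$ or $\gamma'$, and at least $P/2-w$ on $\beta$. Rerouting $\beta$ along the interior arcs changes $2|\beta|-c-c'$ by at most $4w-P/2<0$, a contradiction.

So the exterior arc of a shell passes through $\gamma(b)$ or contains $\beta$, and there are at most two shells. By (2) there are exactly two, each with $i=1$, and all other faces have $e=i=2$. Thus the faces form a row from $\gamma(b)$ to $\beta$, separated by arcs from $\gamma(a_i)$ to $\gamma'(a_i')$. This description also covers a diagram with one face. The bound on interior arcs gives the bound on $|a_i-a_i'|$.

A geodesic side of a face has length at most $P/2$. Hence each side of a face other than the last has length at least $P/2-2\lambda P$. Discard the last face if both its sides begin after time $n-50\rho$. Otherwise its perimeter is at least $96\rho$, and each of its sides has length at least $P/2-\lambda P-\rho\ge P/3$. ∎

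Let $Y_\Lambda$ be the set of vertices $v$ such that $\gamma_v$ ends with a segment of length $g(\Lambda)/4$ lying in $\Lambda$.

**Lemma 6.3.** *If $\Lambda\ne\Lambda'$, then $d(Y_\Lambda,Y_{\Lambda'})>\min\{g(\Lambda),g(\Lambda')\}/2000$.*

*Proof.* Let $g=g(\Lambda)\le g(\Lambda')$. Suppose that $v\in Y_\Lambda$ and $v'\in Y_{\Lambda'}$ are within $g/2000$. Truncate their geodesics at $n=\min\{|v|,|v'|\}$. We get geodesics $\gamma,\gamma'$ with ends within $\rho=g/1000$, which lie in $\Lambda$ and $\Lambda'$ respectively during $[n-g/5,n]$.

If they agree up to time $n-g/10$, then $\Lambda=\Lambda'$ by (O). Otherwise apply Lemma 6.2 and take $j$ with $a_{j-1}\le n-g/10<a_j$. By (O), $\Lambda_j=\Lambda$. The interval $[a'_{j-1},a'_j]$ has length at least $g/3$ and ends between $n-g/9$ and $n$. So $\gamma'[n-g/5,n-g/9]\subset\Lambda\cap\Lambda'$, and again $\Lambda=\Lambda'$. ∎

**Lemma 6.4.** *There is a constant $C$ such that, for every positive integer $\rho$, each sphere $\{|x|=n\}$ has a $2$-coloring in which every $\rho$-component either has diameter at most $C\rho$ or lies in some $N_{100\rho}(Y_\Lambda)$.*

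*Proof.* Take $C=200+1200A$. We may assume that $t=n-100\rho\ge0$. Call $\Lambda$ the *past relator* of $x$ if $\gamma_x[t-3\lambda g(\Lambda),t]$ is defined and lies in $\Lambda$. Call it the *future relator* if the same holds for $\gamma_x[t,t+g(\Lambda)/5]$. By (O) there is at most one of each. The past relator depends only on $\gamma_x(t)$, and a future relator has girth at most $500\rho$.

Color $x$ red if it has a future relator that is not its past relator. Color it blue otherwise. Let $x,y$ be $\rho$-close points of the same color, with geodesics $\gamma,\gamma'$.

*Red points.* Let the future relators of $x,y$ be $\Lambda,\Lambda'$, with $g=g(\Lambda)\le g(\Lambda')$. If the geodesics agree up to time $t+\lambda g$, then $\Lambda=\Lambda'$. Otherwise Lemma 6.2 applies. Take $j$ with $a_{j-1}\le t+\lambda g<a_j$. By (O), $\Lambda_j=\Lambda$.

Since $\Lambda$ is not the past relator of $x$, we have $a_{j-1}>t-3\lambda g$. So $|a'_{j-1}-t|\le4\lambda g$, and $\gamma'[t+4\lambda g,t+g/5]$ lies in $\Lambda\cap\Lambda'$. Again $\Lambda=\Lambda'$. Thus a red component lies within $100\rho$ of one relator of girth at most $500\rho$, and has diameter at most $C\rho$.

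*Blue points.* Suppose that $\gamma(t)\ne\gamma'(t)$. Apply Lemma 6.2, and take $i,j$ with $a_{i-1}<t\le a_i$ and $a'_{j-1}<t\le a'_j$. We may assume $i\le j$. Since $1/3>3\lambda+1/5$, the relator $\Lambda_i$ is past or future for $x$. As $x$ is blue, it is past. Likewise $\Lambda_j$ is the past relator of $y$.

If $i<j$, put $g=g(\Lambda_j)$. Then
$$a'_{j-1}<t\le a_{j-1}\le a'_{j-1}+\lambda g.$$
So $\Lambda_j$ contains $\gamma'[a'_{j-1}-2\lambda g,a'_{j-1}]$, and $\Lambda_{j-1}=\Lambda_j$ by (O). Also $a_{j-2}\le a_{j-1}-g/3<t$, so $i=j-1$.

In all cases $x$ and $y$ have the same past relator $\Lambda=\Lambda_i=\Lambda_j$. If $g(\Lambda)\ge1200\rho$, then $t-a_{i-1}$ and $t-a'_{j-1}$ are at least $g(\Lambda)/3-100\rho\ge g(\Lambda)/4$. In this case $\gamma(t),\gamma'(t)\in Y_\Lambda$.

It follows that on a blue component the vertices $\gamma_x(t)$ all coincide, or all lie in one relator of girth less than $1200\rho$, or all lie in one $Y_\Lambda$. ∎

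**Theorem 6.5.** *$h(G)=k$ and $\operatorname{asdim}G=\infty$.*

*Proof.* By Theorem 5.3 only $h(G)\le k$ needs proof. Given a positive integer $R$, divide $G$ into the annuli $jR\le|x|<(j+1)R$. Color $x$ by the parity of $j$ together with the color of $\gamma_x(jR)$ in Lemma 6.4 for $\rho=3R$. This uses $4\le k+1$ colors. Each $R$-component has diameter at most $(3C+2)R$ or lies in some $N_{301R}(Y_\Lambda)$.

Let $Z$ be the union of the sets $N_{301R}(Y_\Lambda)$ with $g(\Lambda)>g_l$. The $R$-components in $G\setminus Z$ have diameter at most $D=(3C+602)R+Ag_l$. So $G\setminus Z\in H_k(R,m,D)$ for every $m$.

Since $g_{l+1}/g_l\to\infty$, Lemma 6.3 lets us choose $l$ so that the sets forming $Z$ are $(D+2R)$-disjoint. By Theorem 5.3 they form a family with $h\le k$. Hence for every $m$ there is $L'$ with $Z\in H_k(D+2R,m,L')$. Now apply Lemma 2.1. ∎

## §7 Geometrically finite groups

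The decomposition (1) allows us to treat the relations of $G$ one free subgroup at a time. For an alphabet $Z=\{y,t,z\}$ put $\tau_i(Z)=y^{2^i}tz^{2^i}$. These words freely generate a subgroup of the free group $F(Z)$.

The proof of the next lemma adapts the method of Aanderaa and Cohen [A-C]. The comparison of a machine with a copy that writes nothing is familiar from [B-O-R-S].

**Lemma 7.1.** *Let $u_0,u_1,\dots$ be a recursive sequence of words in a finite alphabet $U^{\pm1}$. Then*
$$D=\langle U,Z,\bar Z\mid\tau_i(\bar Z)=u_i\tau_i(Z),\ i\ge0\rangle$$
*embeds in a group $M$ that has a finite $2$-dimensional classifying space and $h(M)\le2$.*

*Proof.* Take a deterministic register machine with output [Mi] that behaves as follows. Started in state $q_0$ with $i$ in the first register and the others empty, it prints $u_i$ and stops in state $q_1$ with all registers empty. Started in $q_0$ with any other contents, it never stops.

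Encode the registers as exponents of the primes $2,3,\dots$, and let $m$ be the product of the primes used. The program becomes a finite set of rules
$$\theta:(q,a+ms)\mapsto(q',b+m's),\qquad m'\ge1,$$
one for each $q\ne q_1$ and each residue $a$ modulo $m$. The rule $\theta$ prints a word $x_\theta$. We allow all $s\in\mathbb Z$.

Let $\mathcal C$ be the set of pairs $c=(q,n)$ from which $(q_1,1)$ is reached, and let $w(c)$ be the word printed on the way. The sign of $n$ and its unused prime factors never change. So $(q_0,n)\in\mathcal C$ exactly when $n=2^i$, and then $w(q_0,n)=u_i$.

Let $F$ be the free group on $U$, $y$, $z$ and letters $t_q$, with $t=t_{q_0}$. For $c=(q,n)\in\mathcal C$ put $[c]=w(c)y^nt_qz^n$, and let $T$ be generated by these elements. For $\mu\ge1$ let $P(q,a,\mu)$ be the subgroup with free basis $U,\ y^\mu,\ y^at_qz^a,\ z^\mu$. We claim that the $[c]$ are a free basis of $T$ and that
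$$T\cap P(q,a,\mu)=\bigl\langle[c]:c=(q,n)\in\mathcal C,\ n\equiv a\bmod\mu\bigr\rangle.\tag{3}$$

To see this, erase the letters of $U$. In a nonempty reduced product of the $[c]^{\pm1}$ no $t$-letters then cancel. So the product is nontrivial and begins with $y^nt_{q'}$ or $z^{-n}t_{q'}^{-1}$, where $(q',n)$ corresponds to the first factor. In an element of $P(q,a,\mu)$, the part up to the first $t$-letter becomes $vy^at_q$ or $vz^{-a}t_q^{-1}$ with $v\in\langle y^\mu,z^\mu\rangle$. So if the product lies in $P(q,a,\mu)$, then $q'=q$ and $n\equiv a\bmod\mu$. Removing the first factor and using induction proves (3).

For each rule define an isomorphism $\varphi_\theta:P(q,a,m)\to P(q',b,m')$ as follows, where $x=x_\theta$:
$$v\mapsto x^{-1}vx\ \ (v\in U),\quad y^m\mapsto x^{-1}y^{m'}x,\quad y^at_qz^a\mapsto x^{-1}y^bt_{q'}z^b,\quad z^m\mapsto z^{m'}.$$
It sends $[c]$ to $[\theta c]$. A pair $c$ in the domain of $\theta$ lies in $\mathcal C$ if and only if $\theta c$ does. So by (3), $\varphi_\theta$ maps $T\cap P(q,a,m)$ onto $T\cap P(q',b,m')$.

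Let $E$ be the HNN extension of $F$ with stable letters $\theta$ inducing the $\varphi_\theta$. Let $B$ be generated by $T$ and the stable letters. By Britton's lemma, $B\cap F=T$ and
$$B=\langle[c],\theta\mid\theta^{-1}[c]\theta=[\theta c]\rangle.$$
There is one relation for each $c\ne(q_1,1)$ in $\mathcal C$, and it eliminates the generator $[c]$. So $B$ is free of finite rank, with basis $[(q_1,1)]$ and the letters $\theta$.

Repeat the construction with all output suppressed and $U$ empty, obtaining $\bar B\subset\bar E$. Put $M=E*_{B=\bar B}\bar E$, identifying corresponding generators. By (3), the subgroup $F(U\cup Z)=P(q_0,0,1)$ meets $B$ in $\langle u_i\tau_i(Z)\rangle$. Likewise $F(\bar Z)$ meets $\bar B$ in the corresponding subgroup $\langle\tau_i(\bar Z)\rangle$. By the normal form theorem these two subgroups generate $D$.

The group $M$ is built from finitely generated free groups by gluing along finitely generated free subgroups. So it has a finite aspherical $2$-complex. A finite graph of finitely generated free groups has asymptotic dimension at most $2$ [B-D]. This applies to $E$ and $\bar E$, and Theorem 4.2 gives $h(M)\le2$. ∎

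**Theorem 7.2.** *For every integer $k\ge3$ there is a group $\Gamma$ with a finite $2$-dimensional complex $B\Gamma$ such that $\dim\nu\Gamma=k$ and $\operatorname{asdim}\Gamma=\infty$.*

*Proof.* Take $G$ from §6. Let $Z_1,\dots,Z_p$ be disjoint copies of $Z$, and put $Z_0=Z_p$. Define
$$D_j=\langle S_j,Z_{j-1},Z_j\mid\tau_i(Z_{j-1})=u_{ij}\tau_i(Z_j),\ i\ge0\rangle.$$
This is an amalgam of two free groups along a free subgroup. Its presentation complex $K_j$ is aspherical, and $h(D_j)\le2$ by Theorem 4.2.

Let $C$ be the group with generators $S,Z_1,\dots,Z_p$ and the relations of all the $D_j$. Let $K$ be its presentation complex. By (1), for each $i$ the cell with $j=1$ can be slid over the other $p-1$ cells to become a cell with boundary $r_i$. This preserves the homotopy type of $K$.

The new presentation builds $C$ from $G*F(Z_p)$ by amalgamating $F(Z_{p-1}),\dots,F(Z_1)$ in turn. At the step that adds $F(Z_{j-1})$, the word $\tau_i(Z_{j-1})$ is identified with
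$$u_{ij}\tau_i(Z_j)=u_{ij}\cdots u_{ip}\tau_i(Z_p).$$
These elements of $G*F(Z_p)$ are a free basis of a subgroup, as one sees by killing $G$. Hence $G\subset C$ and $K$ is aspherical, by Whitehead's theorem on amalgams of aspherical complexes. Theorem 4.2 gives $h(C)\le k$.

By Lemma 6.1 the group $F(S_p)*F(Z_p)$ embeds in $G*F(Z_p)$. It contains the subgroup amalgamated at the first step, so $D_p$ embeds in $C$. The same argument with the indices shifted cyclically shows that every $D_j$ embeds in $C$.

Embed $D_j$ in a group $M_j$ by Lemma 7.1. Let $\Gamma$ be obtained by amalgamating $M_1,\dots,M_p$ with $C$ along $D_1,\dots,D_p$. Theorem 4.2 gives $h(\Gamma)\le\max\{k,3\}=k$. Since $G\subset\Gamma$, Theorems 6.5 and 2.2 give $\dim\nu\Gamma=k$ and $\operatorname{asdim}\Gamma=\infty$.

A classifying space for $\Gamma$ is the union of $K$ and the mapping cylinders of cellular maps $K_j\to BM_j$. Every $2$-cell of $K$ belongs to exactly one $K_j$. So this space is the finite graph $K^{(1)}$ with the cylinders attached along the subgraphs $K_j^{(1)}$. Relative to $K_j^{(1)}$, the $j$-th cylinder is homotopy equivalent to the cylinder of the restriction $K_j^{(1)}\to BM_j$. After these replacements we have a finite $2$-complex. ∎

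## §8 Aspherical manifolds

For a flag complex $L$, let $W_L$ denote its right-angled Coxeter group. The next lemma is an equivariant version of the estimate for $W_L$ in [Dr3].

**Lemma 8.1.** *Let a finitely generated group $\Gamma$ act freely and cocompactly on a locally finite flag complex $L$ of dimension less than $n$. Suppose no edge joins two vertices of one orbit. Then $h(W_L\rtimes\Gamma)\le\max\{h(\Gamma),n\}$.*

*Proof.* We use induction on $n$ and on the number of orbits of vertices. The case of empty $L$ is clear. Let $v$ be a vertex, and let $L'$ be the full subcomplex on the vertices outside its orbit. The link $L_v$ is a finite full subcomplex of $L'$ of dimension less than $n-1$. Comparing presentations gives
$$W_L\rtimes\Gamma=(W_{L'}\rtimes\Gamma)*_{W_{L_v}}(W_{L_v}\times\mathbb Z/2).$$
The induction hypothesis for the trivial group gives $h(W_{L_v})\le n-1$. Now apply Theorem 4.2. ∎

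**Theorem 8.2.** *For all integers $k\ge n\ge4$ there is a closed aspherical $n$-manifold $M$ with*
$$\dim\nu\widetilde M=k,\qquad\operatorname{asdim}\widetilde M=\infty.$$

*Proof.* Take $\Gamma$ from Theorem 7.2. Since $n\ge4$, attaching $1$- and $2$-handles to an $n$-ball gives a compact PL manifold $N$ homotopy equivalent to $B\Gamma$. Choose a flag triangulation of $\partial N$, and let $L$ be its preimage in $\widetilde N$.

The reflection trick [Da, §11.1] produces a closed aspherical $n$-manifold $M$ whose fundamental group has finite index in $W_L\rtimes\Gamma$. So $\widetilde M$ is coarsely equivalent to $W_L\rtimes\Gamma$. This group contains $\Gamma$, and it has $h\le k$ by Lemma 8.1. Theorem 2.2 completes the proof. ∎

REMARK. Fundamental groups of closed manifolds of dimension at most $3$ have finite asymptotic dimension; see [M-S] for dimension $3$. So the restriction $n\ge4$ is necessary. The restriction $k\ge n$ is explained by the following observation.

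**Proposition 8.3.** *Let $X$ be an oriented $n$-manifold with a proper metric. If there is a proper continuous asymptotically Lipschitz map $f:X\to\mathbb R^n$ of nonzero degree, then $\dim\nu X\ge n$.*

*Proof.* Otherwise $X$ has a coloring by $1,\dots,n$ that is $(1,L)$-adapted to the sets $\{f_i\le0\}$ for some $L$. Let $X_i$ be the union of the $1$-components of color $i$ that meet $\{f_i\le0\}$. There is a constant $c$ with $f_i<c$ on $X_i$. The function
$$g_i=f_i-c\max\{0,1-d(\cdot,X_i)\}$$
is negative on $X_i$ and positive at the other points of color $i$. So $g=(g_1,\dots,g_n)$ misses the origin. But $g$ is at bounded distance from $f$, so it is proper and has the same nonzero degree. This is a contradiction. ∎

## §9 Open problems

Our groups contain expanders, so they do not have property A. This leaves a gap between Theorems 3.1 and 7.2.

**Problem 1.** *Does $\operatorname{asdim}\Gamma=\dim\nu\Gamma$ hold for all infinite finitely generated amenable groups?*

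Our use of the groups $D_j$ as edge groups gives no upper bound below three.

**Problem 2.** *Is there a geometrically finite group with $\dim\nu\Gamma=2$ and $\operatorname{asdim}\Gamma=\infty$?*

By Proposition 8.3, Gromov's conjecture implies a positive answer to the last question. A positive answer would mean that Theorem 8.2 lists all possible finite values.

**Problem 3.** *Is $\dim\nu\widetilde M\ge\dim M$ for every closed aspherical manifold $M$ of positive dimension?*
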